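\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hol}{\operatorname{hol}}

\begin{document}

\title[The anti-diagonal and the central torus]{The anti-diagonal and the central torus in $\CP^1\times\CP^1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapustin and Li predicted, and Cho, Hong and Lee proved, that in the derived Fukaya category of $\CP^1\times\CP^1$ the sum of the anti-diagonal and its shift is isomorphic to the sum of two copies of the central torus, with holonomies $(1,-1)$ and $(-1,1)$. We give a short proof. It computes one Floer complex, which has two generators, and obtains the isomorphism from Poincar\'e duality, the action of a divisor class, and a dimension count.
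\end{abstract}

\maketitle

\section{Introduction}

Homological mirror symmetry compares the Fukaya category of $X=\CP^1\times\CP^1$ with the matrix factorizations of a Landau--Ginzburg superpotential. An isomorphism between matrix factorizations can therefore predict a relation between Lagrangian submanifolds of different topology. Kapustin and Li \cite{KL} made such a prediction for the anti-diagonal sphere $A$ and the central torus fiber, and Cho, Hong and Lee \cite{CHL} confirmed it. Write $T_{x,y}$ for the central fiber with a flat line bundle of holonomy $(x,y)$. In this paper we give a simpler proof of their result.

\begin{Theorem}[Theorem \ref{thm:main}]
There is an isomorphism
\[
A\oplus A[1]\;\cong\; T_{1,-1}\oplus T_{-1,1}
\]
in the derived Fukaya category of $\CP^1\times\CP^1$.
\end{Theorem}

The proof in \cite{CHL} writes down a morphism in each direction and computes both compositions. This requires the evaluation cycles and orientations of moduli spaces of index two strips, and a theorem on constant triangles quoted from work then in preparation. A twisted Morse complex and a spectral sequence are used to show that the two tori are orthogonal. The statement can also be approached through structural results: $A$ has semisimple Floer cohomology and split-generates its summand of the Fukaya category \cite{ISm}, the torus fibers split-generate \cite{EL}, and their Floer cohomologies are Clifford algebras \cite{Cho}. That route depends on generation theorems.

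We use none of these results, and we count no holomorphic triangles. The idea is as follows. A divisor class acts by $+1$ on one torus and by $-1$ on the other, after rescaling. So the tori are orthogonal, and endomorphisms of $A$ which factor through them lie in different eigenspaces. By Poincar\'e duality both eigenspaces are non-zero, and so they fill the two-dimensional space $HF(A,A)$. This exhibits $A\oplus A[1]$ as a direct summand of $T_{1,-1}\oplus T_{-1,1}$. The endomorphisms of the summand already have dimension eight, which leaves no room for a complement.

To start this argument we need non-zero morphisms from $A$ to each torus. Here we follow \cite{CHL} in the choice of Hamiltonian position and in unfolding strips to $\CP^1$. We prove again what we need, and read off the signs from the Floer complex equation instead of comparing orientations. The algebraic devices also have precedents. Separating objects by eigenvalues of quantum cohomology goes back to Auroux, Kontsevich and Seidel \cite{Au} and is refined in \cite{EL}. Calabi--Yau duality is used to split Fukaya categories in work on automatic generation; see \cite{JSm} and its references. Our contribution is the observation that the elementary forms of these two tools replace all the product computations.

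\section{Preliminaries}\label{sec:prelim}

Give each factor $\CP^1=\C\cup\{\infty\}$ the round symplectic form of area $l$. The Lagrangians
\[
A=\{(w,\bar w)\mid w\in\CP^1\},\qquad T_0=\{|w_1|=|w_2|=1\}
\]
are monotone. We fix orientations and spin structures, taking the standard spin structure on $T_0$. The holonomies $x$, $y$ of $T_{x,y}$ are measured around the two unit circles. We abbreviate
\[
L_+=T_{1,-1},\qquad L_-=T_{-1,1}.
\]

We work in the $\Z/2$-graded monotone Fukaya category of \cite[Section 2]{Sh}. Curves are weighted by $T^{\text{area}}$, so the coefficients lie in the Novikov field $\Lambda$ over $\C$; see the remark on coefficients in \cite[Section 1.1]{Sh}. One may equally well put $T=1$ throughout. For $u\in HF(K,L)$ and $v\in HF(L,M)$, we write $vu\in HF(K,M)$ for the associative composition induced by $m_2$.

The potential of an object $L$ is
\[
W_L=\sum_{\mu(\beta)=2}n_\beta\,\hol(\partial\beta)\,T^{\omega(\beta)},
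\]
where $n_\beta$ counts holomorphic discs of class $\beta$ through a generic point of $L$. The minimal Maslov number of $A$ is four, so $W_A=0$. For the standard complex structure, four discs of Maslov index two pass through each point of $T_0$. Each is a hemisphere in one factor and constant in the other, is regular, and counts $+1$ \cite{CO}. Hence
\begin{equation}\label{eq:W}
W_{T_{x,y}}=\bigl(x+x^{-1}+y+y^{-1}\bigr)\,T^{l/2}.
\end{equation}
Thus $A$, $L_+$ and $L_-$ all have potential zero, and Floer cohomology between them is defined.

We use three general properties of monotone Floer theory, each of which is established in \cite[Section 2]{Sh}. In the last two, $K$ and $L$ have potential zero.

\smallskip\noindent
\textbf{(F1) Floer complex equation} (Oh \cite{Oh}). On $CF(K,L)$ we have
\[
m_1^2=\pm(W_K-W_L)\,\Id .
\]

\smallskip\noindent
\textbf{(F2) Poincar\'e duality.} There is a linear map $\tr\colon HF(K,K)\to\Lambda$ such that $(v,u)\mapsto\tr(vu)$ is a perfect pairing between $HF(L,K)$ and $HF(K,L)$.

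\smallskip\noindent
\textbf{(F3) Action of a divisor} (see also \cite[Section 6]{Au}). Through the closed--open map, a class $a\in H^2(X)$ gives elements $a_L\in HF^0(L,L)$ such that
\[
a_L\,u=u\,a_K\qquad\text{for all }u\in HF(K,L).
\]
If $a$ is Poincar\'e dual to a submanifold $D$ disjoint from $L$, then
\begin{equation}\label{eq:div}
a_L=\sum_{\mu(\beta)=2}(\beta\cdot D)\,n_\beta\,\hol(\partial\beta)\,T^{\omega(\beta)}\;\Id_L .
\end{equation}
Indeed, $a_L$ is represented by the boundary values of discs with an interior marked point on $D$. Those of Maslov index $\mu$ sweep out a chain of dimension $\dim L+\mu-2$. Constant discs miss $D$, so only $\mu=2$ contributes.

\smallskip
Finally, if the Hamiltonian perturbation of $L$ is given by a small Morse function, then $CF(L,L)$ has one generator for each critical point, with the parity of its Morse index. Perfect Morse functions on the sphere and on the torus give
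\begin{equation}\label{eq:dim}
HF^1(A,A)=0,\qquad \dim HF(A,A)\le 2,\qquad \dim HF(L_\pm,L_\pm)\le 4 .
\end{equation}

\section{Holomorphic strips for the anti-diagonal}\label{sec:strips}

Rotations of the factors are Hamiltonian, so in this section and in Lemma \ref{lem:HF} we may replace $T_0$ by
\[
T_0'=(\R\cup\{\infty\})\times(i\R\cup\{\infty\}),
\]
carrying along the spin structure and the line bundle. This torus meets $A$ transversely at the two points $p=(0,0)$ and $q=(\infty,\infty)$.

We use the standard complex structure on $X$. As the domain of a strip we take the sector
\[
\Sigma=\{\zeta\in\C^*\mid 0\le\arg\zeta\le\pi/4\},
\]
with the ray $\arg\zeta=0$ mapping to $T_0'$ and the ray $\arg\zeta=\pi/4$ mapping to $A$. Translations of the strip become dilations of $\Sigma$.

\begin{prop}\label{prop:strips}
Every non-constant holomorphic strip of finite area is regular. Up to translation, the strips of index one are
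\begin{equation}\label{eq:four}
\zeta\mapsto\pm(\zeta,-i\zeta),\qquad \zeta\mapsto\pm(1/\zeta,\,i/\zeta),
\end{equation}
and each has area $l/4$.
\end{prop}

\begin{proof}
Let $u=(u_1,u_2)$ be such a strip. Put $U(\zeta)=u_1(\zeta)$ on $\Sigma$, and $U(\zeta)=\overline{u_2(i\bar\zeta)}$ for $\pi/4\le\arg\zeta\le\pi/2$. The boundary condition on $A$ says that the two definitions agree on the common ray. So $U$ is holomorphic on the first quadrant. It is real on the real axis and imaginary on the imaginary axis.

By Schwarz reflection in the two axes, $U$ extends to $\C^*$, and it has limits at $0$ and $\infty$ because $u$ does. Thus $U$ is an odd rational function with real coefficients, and
\[
u(\zeta)=\bigl(U(\zeta),\,U(-i\zeta)\bigr).
\]
Conversely, this formula turns any such function into a strip. If $U$ has degree $k\ge1$, then $u$ has area $kl/4$.

The same reflections apply to the linearized equation. Its cokernel consists of the decaying holomorphic sections of $u^*T^*X$ which take real values on vectors tangent to the Lagrangians along the boundary. Such a section extends to a holomorphic section of $U^*T^*\CP^1\cong\mathcal O(-2k)$, and hence vanishes. So $u$ is regular.

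The kernel is identified with the real odd sections of $U^*T\CP^1$; these automatically vanish at $0$ and $\infty$. Write $U=P/Q$ in lowest terms with $P,Q$ real, so that $Q^2$ is even. The sections in question are $(h/Q^2)\,\partial_w$, where $h$ is a real odd polynomial of degree at most $2k$. They form a space of dimension $k$, so $u$ has index $k$.

For $k=1$ we have $U=c\zeta$ or $U=c/\zeta$ with $c\in\R\setminus\{0\}$, and a dilation makes $c=\pm1$.
\end{proof}

\section{Floer cohomology and the isomorphism}

\subsection{Floer cohomology of the sphere with a torus}

\begin{Lemma}\label{lem:HF}
The spaces $HF^0(A,L_\pm)$ and $HF^1(A,L_\pm)$ are one-dimensional.
\end{Lemma}

\begin{proof}
Let $x,y\in\{1,-1\}$. By Proposition \ref{prop:strips}, the standard complex structure computes the differential on $CF(A,T_{x,y})=\Lambda p\oplus\Lambda q$. The generators have opposite parities, since a strip of index one joins them.

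One pair of strips in \eqref{eq:four} contributes to $m_1(p)$ and the other pair to $m_1(q)$. Within each pair, the two boundary paths on $T_0'$ form a loop which goes once around each factor. This loop has holonomy $xy$. Therefore
\[
m_1(p)=\pm(1+\epsilon xy)\,T^{l/4}q,\qquad m_1(q)=\pm(1+\epsilon' xy)\,T^{l/4}p,
\]
where $\epsilon,\epsilon'\in\{1,-1\}$ compare the orientations of the two strips in a pair. These signs do not depend on the line bundle.

For $(x,y)=(1,1)$, property (F1) and \eqref{eq:W} give $m_1^2=\pm4T^{l/2}\,\Id\ne0$. This forces $\epsilon=\epsilon'=1$. Hence $m_1=0$ when $xy=-1$.
\end{proof}

\subsection{The two holonomies}

Let $a$ be Poincar\'e dual to $D=\{0\}\times\CP^1$, which is disjoint from $T_0$. Of the four discs in \eqref{eq:W}, only $\{|w_1|\le1\}\times\{\mathrm{pt}\}$ meets $D$. It does so once, and its boundary has holonomy $x$. Put $z_L=T^{-l/2}a_L$. Then (F3) and \eqref{eq:div} give
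\begin{equation}\label{eq:z}
z_{L_\pm}=\pm\Id_{L_\pm},\qquad z_L\,u=u\,z_K\quad\text{for }u\in HF(K,L).
\end{equation}

\begin{Lemma}\label{lem:orth}
$HF(L_+,L_-)=HF(L_-,L_+)=0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:z}, an element $u$ of either space satisfies $u=-u$.
\end{proof}

\subsection{Compositions}

\begin{Lemma}\label{lem:prod}
We have $\dim HF(A,A)=2$. Given non-zero elements $u_i^\pm\in HF^i(A,L_\pm)$ for $i=0,1$, there are $v_i^\pm\in HF^i(L_\pm,A)$ such that
\begin{equation}\label{eq:delta}
v_i^+u_j^++v_i^-u_j^-=\delta_{ij}\,\Id_A\qquad(i,j=0,1).
\end{equation}
\end{Lemma}

\begin{proof}
Elements $u_i^\pm$ exist by Lemma \ref{lem:HF}. Let $R=HF(A,A)$ and $R_\pm=\{r\in R\mid z_Ar=\pm r\}$. By (F2), there are $v_i^\pm\in HF(L_\pm,A)$ with $v_i^\pm u_i^\pm\neq0$. Since $R$ has no odd part, we may take $v_i^\pm$ of parity $i$. For the same reason $v_i^\pm u_j^\pm=0$ when $i\ne j$, which proves \eqref{eq:delta} in that case.

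By \eqref{eq:z} we have $z_Av_i^\pm=\pm v_i^\pm$, so $v_i^\pm u_i^\pm$ is a non-zero element of $R_\pm$. As $\dim R\le2$, both $R_+$ and $R_-$ are lines and $R=R_+\oplus R_-$.

Write $\Id_A=e_++e_-$ with $e_\pm\in R_\pm$. Neither term is zero, since otherwise $z_A=\pm\Id_A$ and one of the two eigenspaces would vanish. So $e_\pm$ spans $R_\pm$, and we can rescale $v_i^\pm$ to make $v_i^\pm u_i^\pm=e_\pm$. This proves \eqref{eq:delta} for $i=j$.
\end{proof}

\subsection{The isomorphism}

Let $s\colon A[1]\to A$ be the tautological isomorphism of odd degree. For non-zero $u_i^\pm\in HF^i(A,L_\pm)$, and $v_i^\pm$ as in Lemma \ref{lem:prod}, define morphisms of degree zero
\begin{align*}
\Phi&=\begin{pmatrix}u_0^+&u_1^+s\\ u_0^-&u_1^-s\end{pmatrix}\colon\ A\oplus A[1]\to L_+\oplus L_-,\\
\Psi&=\begin{pmatrix}v_0^+&v_0^-\\ s^{-1}v_1^+&s^{-1}v_1^-\end{pmatrix}\colon\ L_+\oplus L_-\to A\oplus A[1].
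\end{align*}

\begin{Theorem}\label{thm:main}
The morphisms $\Phi$ and $\Psi$ are mutually inverse. Thus every degree zero morphism
\[
A\oplus A[1]\to T_{1,-1}\oplus T_{-1,1}
\]
with four non-zero components is an isomorphism in the derived Fukaya category of $\CP^1\times\CP^1$, and such morphisms exist.
\end{Theorem}

\begin{proof}
Equation \eqref{eq:delta} says that $\Psi\Phi=\Id$. Hence the linear map
\[
\End(A\oplus A[1])\to\End(L_+\oplus L_-),\qquad f\mapsto\Phi f\Psi,
\]
between endomorphisms of both parities has the left inverse $g\mapsto\Psi g\Phi$, and is injective. Its source has dimension $4\dim HF(A,A)=8$. By Lemma \ref{lem:orth} and \eqref{eq:dim}, its target has dimension at most $4+4=8$. So it is surjective, and $\Phi f\Psi=\Id$ for some $f$. Applying the left inverse gives $f=\Psi\Phi=\Id$. Therefore $\Phi\Psi=\Id$.
\end{proof}

\begin{Remark}
We may take the $u_i^\pm$ to be the intersection points $p$ and $q$, as in \cite{CHL}. The normalization of the inverse found there can then be recovered as well. Since $A$ has minimal Maslov number four, the standard trace satisfies $\tr(\Id_A)=0$ and $\tr(a_A)=\pm\int_Aa=\pm1$ for degree reasons. Now $e_\pm=\frac12(\Id_A\pm z_A)$, so $\tr(v_i^\pm u_i^\pm)=\tr(e_\pm)$ equals $1/(2T^{l/2})$ up to sign. Thus, up to sign, each entry of $\Psi$ is $1/(2T^{l/2})$ times the class dual to the corresponding intersection point.
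\end{Remark}

\end{document}
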